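# The structure of the virtual knot concordance group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the concordance group of long virtual knots decomposes as
$$\mathscr{VC}\cong\mathscr C\times(A*\mathbb F_\infty*\Lambda).$$
Here $\mathscr C$ is the classical concordance group, $A$ is a concordance group of arcs in the thickened annulus, $\mathbb F_\infty$ is free of infinite rank, and $\Lambda$ is a graph product of copies of $\mathbb Z$ and $\mathbb Z/2$. In particular, $\mathscr C$ is both the centre and a direct factor. The geometric input is a concordance version of Kuperberg's theorem: a virtual concordance class has a unique representative of least genus, up to diffeomorphism and ordinary concordance. We also prove that the cobordism group of long flat knots is free, that the almost classical concordance group is not abelian, and that Chrisman's extended Milnor invariants do not characterize concordance to almost classical knots.

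## 1. Introduction

We work in the smooth category. Knots $K_i\subset\Sigma_i\times\mathbb R$ ($i=0,1$) in thickened closed oriented surfaces are *virtually concordant* if they cobound an annulus in $W\times\mathbb R$, for some compact oriented 3-manifold $W$ with $\partial W=\Sigma_0\sqcup-\Sigma_1$. Concordance classes of long virtual knots form a group $\mathscr{VC}$ under concatenation.

### Previous results

Turaev [T2] introduced this group. His polynomial invariants show that its abelianization has infinite rank. Boden and Nagel [BN] proved that the classical concordance group $\mathscr C$ embeds in $\mathscr{VC}$; the image is central. They posed the problem of determining the structure of $\mathscr{VC}$ and describing $\mathscr{VC}/\mathscr C$. Chrisman [C2] constructed extended Milnor invariants and used the associated nilpotent quotients to prove that $\mathscr{VC}$ is not abelian.

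Algebraic concordance groups were developed by Chrisman–Mukherjee [CM] and Boden–Karimi [BK]. The latter record several open questions:

- Is the subgroup $\mathscr{VC}_0$ of almost classical (null-homologous) knots abelian?
- Does $\mathscr{VC}$ have torsion other than the known classical torsion?
- Does $\mathscr{VC}$ contain $\mathbb Q$ or $\mathbb Q/\mathbb Z$?

For equivalence of virtual knots, as opposed to concordance, much more is known. Kuperberg [Ku] proved that the representative of least genus is unique; see [GK] for arcs and [C1] for prime decomposition of long knots.

### New results

For $x\in\mathscr{VC}$, let $|x|$ be the least genus of a surface carrying an arc diagram that represents $x$. The endpoints of the arc may lie in different complementary regions. The classes with $|x|=0$ form a subgroup $\mathscr A\supset\mathscr C$; they are the classes of spherical knotoids [T3]. Put
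$$G=\mathscr{VC}/\mathscr C,\qquad A=\mathscr A/\mathscr C .$$
The function $|\cdot|$ descends to $G$. We use three terms throughout.

- A product $x_1\cdots x_n$ is **reduced** if $|x_1\cdots x_n|=\sum|x_i|$.
- An element $x\in G$ with $|x|>0$ is **prime** if it is not a reduced product $yz$ with $|y|,|z|>0$.
- An element $x\in G$ with $|x|>0$ is **peripheral** if it has a diagram on a compact surface $E$ of genus $|x|$ with one boundary circle, and this diagram is homotopic rel endpoints to an embedded arc in $\partial E$. The closure of such a diagram is null-homotopic.

**Theorem A (structure).**

1. There is a canonical homomorphism $\rho:\mathscr{VC}\to\mathscr C$ restricting to the identity on $\mathscr C$. Hence $\mathscr{VC}\cong\mathscr C\times G$.
2. There is a canonical set $\mathcal P$ of primes, closed under inversion, with exactly one element in each double coset $ApA$ of primes. The group $G$ is the free product of $A$ with the group that has generators $\mathcal P$ and only these relations:
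   - $p\cdot p^{-1}=1$ for $p\in\mathcal P$;
   - $pq=qp$ for those peripheral $p,q\in\mathcal P$ that commute in $G$.
3. Infinitely many elements of $\mathcal P$ are neither peripheral nor of order two.

Consequently
$$\mathscr{VC}\cong\mathscr C\times(A*\mathbb F_\infty*\Lambda),$$
where $\Lambda$ is a graph product of copies of $\mathbb Z$ and $\mathbb Z/2$, generated by the elements of $\mathcal P$ that are peripheral or of order two.

**Theorem B (uniqueness).** Suppose $K_0\subset\Sigma_0\times\mathbb R$ and $K_1\subset\Sigma_1\times\mathbb R$ are virtually concordant, and both closed connected surfaces have the least genus occurring in that concordance class. Then there is an orientation-preserving diffeomorphism $f:\Sigma_1\to\Sigma_0$ such that $K_0$ and $(f\times\mathrm{id})(K_1)$ are concordant in $\Sigma_0\times\mathbb R\times[0,1]$.

The genus zero case is the theorem of Boden and Nagel. We also prove a version for long knots. It identifies $\mathscr A$ with a group defined without virtual knots: arcs in the thickened annulus joining its two sides, modulo ordinary concordance rel endpoints and Dehn twists.

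**Corollary C.**

1. The centre of $\mathscr{VC}$ is exactly $\mathscr C$.
2. $\mathscr{VC}$ retracts onto $\mathbb F_\infty$, so every countable group is a quotient of $\mathscr{VC}$. Any long knots with linearly independent Turaev polynomials $u$ freely generate a free subgroup.
3. A nontrivial element of finite order in $G$ has order two or is conjugate into $A$. Every subgroup of $\mathscr{VC}$ isomorphic to $\mathbb Q$ or $\mathbb Q/\mathbb Z$ is conjugate into $\mathscr A$.

**Theorem D.** The cobordism group of long flat knots (Turaev's open virtual strings [T1]) is free of countably infinite rank.

**Theorem E.**

1. $\mathscr{VC}_0$ surjects onto $\mathbb F_\infty$. In particular, it is not abelian.
2. There is a virtual knot whose extended Milnor invariants all vanish, but which is not concordant to any almost classical knot.

Part 1 answers the first question of Boden and Karimi above. Part 2 answers Question 2 of [C2] in the negative.

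We do not determine the internal structure of $\mathscr C$ or $A$. Nor do we decide whether $\Lambda$ has any commuting pair of vertex groups or any generator of order two; it may be free.

The method is to lift a slice disc to covers of $W$ associated with pieces of $\partial W$, and to compare genera using intersection forms. Lifting to cyclic covers appears in [T2], and lifting to the universal cover in [BN]. The use of the intersection form to obstruct sliceness is found in [T1, T2]. The algebra is in the spirit of Lyndon's length functions [Ly].

## 2. Diagrams and covers

All surfaces and 3-manifolds are oriented. They may be noncompact and have boundary. The genus $g(E)$ of a connected surface is half the rank of its intersection form, or equivalently the supremum of the genera of its compact subsurfaces. Homology has rational coefficients.

A *diagram* on a surface is a generically immersed oriented arc or circle with over/under information. Its Gauss diagram determines a long or closed virtual knot. We write $[K]$ for the class of an arc diagram $K$ in $\mathscr{VC}$, or in $G$ when so indicated. Reversing the orientations of both the arc and the surface gives $[K]^{-1}$.

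We use two standard facts.

- $[K]=1$ in $\mathscr{VC}$ if and only if the closure of $K$ is slice [BN, Lemma 3.3].
- A closed diagram on a closed surface $\Sigma$ is slice if and only if it bounds a disc in $W\times\mathbb R$, for some compact connected $W$ with $\partial W=\Sigma$ [CKS; BN, §2].

To establish sliceness or concordance, it suffices to find the disc or annulus in $W\times\mathbb R$ for *any* 3-manifold $W$ containing the diagrams disjointly in its boundary. Indeed, first shrink $W$ to be compact. For each diagram, choose a closed surface $\Sigma$ carrying it, and glue $\Sigma\times[0,1]$ to $W$ along a regular neighbourhood of the diagram. Then fill the unwanted boundary components with handlebodies.

A **model** of $x\in\mathscr{VC}$ is a pair $(F,K)$, where $F$ is a compact connected surface with two boundary circles $\partial_-F,\partial_+F$, and $K$ is a diagram for $x$ running from $\partial_-F$ to $\partial_+F$. It is **minimal** if $g(F)=|x|$. Minimal models exist: cap off a regular neighbourhood of a diagram of least genus, and remove small discs about its endpoints.

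Models multiply by gluing $\partial_+F_1$ to $\partial_-F_2$. Hence
$$|xy|\le|x|+|y|,\qquad |x^{-1}|=|x|.$$
In particular, $\mathscr A$ is a subgroup, and multiplication by $\mathscr A$ on either side preserves $|\cdot|$.

If $H\le\pi_1F$, based at the initial point of $K$, we write $K^H$ for the lift of $K$ to the corresponding based cover.

**Lemma 2.1.** Let $K$ be an arc diagram on a connected surface $E$. If $\pi_1E$ is cyclic, then $[K]\in\mathscr A$. If $E$ is simply connected and the endpoints of $K$ lie on $\partial E$, then $[K]\in\mathscr C$.

*Proof.* In the first case $g(E)=0$. In the second, $K$ lies in a disc with its endpoints on the boundary. ∎

**Lemma 2.2 (genus inequality).** Let $E_0,\dots,E_k$ be connected subsurfaces with disjoint interiors in the boundary of a 3-manifold $W$. Suppose that the image of each $H_1(E_j)$ in $H_1(W)$ is contained in the image of $H_1(E_0)$. Then
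$$g(E_1)+\dots+g(E_k)\le g(E_0).$$

*Proof.* For each cycle $a$ in the union of the interiors of $E_1,\dots,E_k$, choose a cycle $a'$ in the interior of $E_0$ homologous to it in $W$. The intersection form vanishes on the kernel of $H_1(\partial W)\to H_1(W)$. Thus
$$0=(a-a')\cdot(b-b')=a\cdot b+a'\cdot b'.$$
So any $2m$ such cycles with nonsingular intersection matrix give $2m$ cycles in $E_0$ with nonsingular intersection matrix. ∎

### Lifting a relation

Let $(F_i,K_i)$ be models with $[K_1]\cdots[K_n]=1$. Glue them cyclically. The resulting closed surface bounds a compact connected $W$, and the closed diagram bounds a disc $\Delta\subset W\times\mathbb R$.

Paths in $\Delta$ identify the fundamental groups of $W$ based at the various points of the diagram. Let $S_i\le\pi_1W$ be the image of $\pi_1F_i$.

For $H\le\pi_1W$, lift $\Delta$ to $W^H\times\mathbb R$, where $W^H$ is the based cover corresponding to $H$. Let $K_i^H$ be the resulting lift of $K_i$, and let $F_i^H$ be the component of the preimage of $F_i$ containing it. The surfaces $F_i^H$ have disjoint interiors, and the lifted disc is embedded. Therefore
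$$[K_1^H]\cdots[K_n^H]=1. \tag{2.1}$$
The pair $(F_i^H,K_i^H)$ depends only on $S_i\cap H$. The image of $\pi_1F_i^H$ in $\pi_1W^H=H$ is $S_i\cap H$.

We use the same notation when $\Delta$ is an annulus between two closed diagrams. In that case we require $H$ to contain the image of $\pi_1\Delta$, and the lift is again a concordance.

## 3. Uniqueness of minimal representatives

We treat two cases together.

- **Closed case.** $K_0,K_1$ are concordant closed diagrams on closed connected surfaces $F_0,F_1$ of least possible genus $g\ge1$.
- **Long case.** $(F_0,K_0),(F_1,K_1)$ are minimal models, of genus $g\ge0$, of the same element.

In either case there is a compact connected $W$ with $\partial W=F_0\cup-F_1$, and an annulus or disc $\Delta\subset W\times\mathbb R$ bounded by $K_0\cup-K_1$. In the long case $F_0$ and $F_1$ share both boundary circles.

**Theorem 3.1.** One can choose $(W,\Delta)$ so that $(W,F_0)\cong(F_0\times[0,1],F_0\times0)$.

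*Proof.* Whenever $H\supset S_0$, the pair $(F_0,K_0)$ lifts homeomorphically to $W^H$. So $K_1^H$ represents the original class, and minimality gives
$$g(F_1^H)\ge g. \tag{3.1}$$

**Step 1: $W$ can be taken irreducible.**

First, the universal cover of $W$ embeds in $S^3$. Indeed, $W$ is a retract of its double, so it is $\pi_1$-injective there. Remove a ball from the other half of the double. By [BN, §2.3], the universal cover of any compact oriented 3-manifold with boundary $S^2$ embeds in a ball.

Write $W=W_0\#X$, where $W_0$ is the irreducible summand whose boundary contains $F_0$. Let $W_0^\circ\subset W$ be the corresponding punctured summand, and take $H=\pi_1W_0^\circ$. Then
$$W^H=W_0^\circ\cup_{S^2}Y,$$
where $Y$ is simply connected by van Kampen's theorem. Thus $Y$ lifts homeomorphically into the universal cover of $W$, and so embeds in $S^3$. By Alexander's theorem, it lies in a ball bounded by the gluing sphere. Hence $W^H$ embeds in $W_0$, extending the inclusion of $W_0^\circ$.

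The surface $F_1^H$ lies in $W_0^\circ$. In the long case this holds because $\partial W$ is connected. In the closed case, the alternative is $F_1^H\subset\partial Y$. That would force $g(F_1^H)=0$, since $H_1(Y)=0$, contradicting (3.1).

So $\partial W_0=F_0\cup-F_1$, and the lifted surface lies in $W_0\times\mathbb R$ with boundary $K_0\cup-K_1$. Replace $W$ by $W_0$.

From now on put $W'=W^{S_0}$ and $F_1'=F_1^{S_0}$. Regard $F_0$ as a subsurface of $\partial W'$. The map $\pi_1F_0\to\pi_1W'$ is onto, so Lemma 2.2 and (3.1) give $g(F_1')=g$. In the long case, $F_1'$ contains both circles of $\partial F_0$.

**Step 2: $F_0$ and $F_1$ are $\pi_1$-injective in $W$.**

By symmetry it suffices to treat $F_0$. If it is not $\pi_1$-injective, the loop theorem gives a properly embedded disc $D\subset W'$ whose boundary $c$ is essential in the interior of $F_0$. This disc misses $F_1'$.

Suppose $c$ is nonseparating in $F_0$. Cycles in $F_1'$ have zero intersection with $D$. They are therefore homologous in $W'$ to cycles in $F_0$ having zero intersection with $c$, and hence to cycles in $F_0\setminus c$. Lemma 2.2 gives $g(F_1')\le g-1$, a contradiction.

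Suppose $c$ separates $F_0$ into $E_a$ and $E_b$. Since $H_1(F_0)\to H_1(W')$ is onto, $D$ separates $W'$ into pieces $W_a\supset E_a$ and $W_b\supset E_b$. Say $F_1'\subset W_a$. We have $H_1(W')=H_1(W_a)\oplus H_1(W_b)$, so $H_1(E_a)\to H_1(W_a)$ is onto. Thus $g(F_1')\le g(E_a)$.

On the other hand, $\partial F_0\subset F_1'\subset W_a$, so $c$ is the only boundary circle of $E_b$. As $c$ is essential, $E_b$ has positive genus. Hence $g(E_a)<g$, again a contradiction.

**Step 3: $W$ is a product.**

The manifold $W$ is irreducible with infinite fundamental group, so it is aspherical. By Step 2, the inclusion $F_0\subset W'$ is a homotopy equivalence.

Choose a compact connected $\pi_1$-injective subsurface $Q\subset F_1'$ of genus $g$. In the long case, require it to contain collars of both circles of $\partial F_0$. By Step 2, $Q$ is $\pi_1$-injective in $W'$.

The relative compact core theorem [Mc] provides a compact connected 3-manifold $N\subset W'$ with $F_0\cup Q\subset\partial N$, such that $\pi_1N\to\pi_1W'$ is an isomorphism. The total genus of $\partial N$ is at most $b_1(N)=b_1(F_0)$. This number is $2g$ in the closed case and $2g+1$ in the long case. In both cases it already equals the total genus of $F_0\cup Q$.

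It follows that every boundary circle of $F_0\cup Q$ bounds a disc in $\partial N$. But $Q$ is $\pi_1$-injective and is not a disc. Therefore $F_0\cup Q$ has no boundary.

In the long case $H_2(W')=0$. In the closed case $H_2(W')$ has rank one, while $F_0\cup Q$ has two components. In either case, the kernel of $H_2(\partial W')\to H_2(W')$ contains a nonzero class supported on $F_0\cup Q$.

This kernel is the image of $H_3(W',\partial W')$. It is zero if $W'$ is noncompact, and otherwise is spanned by the class of the whole boundary. So $W'$ is compact and $\partial W'=F_0\cup Q$.

An interior point of $F_0\subset W$ therefore has exactly one preimage in $W'$. Hence $W'=W$, and $\pi_1F_0\to\pi_1W$ is an isomorphism. A compact irreducible 3-manifold with such a boundary subsurface is a product over it [He, Chapter 10]. ∎

The closed case, together with [BN] in genus zero, proves Theorem B.

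In the long case, we may regard $W$ as $F_0\times[0,1]$ with the intervals over $\partial F_0$ collapsed, and $F_1$ as its top. This identifies $F_1$ with $F_0$ rel boundary, and $\Delta$ becomes an ordinary concordance rel endpoints. For $g=0$ we obtain the description of $\mathscr A$ in the introduction. Projecting and lifting $\Delta$ gives the following.

**Corollary 3.2.** Any two minimal models of an element can be identified, preserving orientations, boundary labels and endpoints, with $(F,K)$ and $(F,L)$ such that $K\simeq L$ rel endpoints and
$$[K^H]=[L^H]\quad\text{for every }H\le\pi_1F.$$

## 4. Cancellation and splitting

**Proposition 4.1 (cancellation).** For all $x,y\in\mathscr{VC}$ there are $x',y',z$ such that
$$x=x'z,\qquad y=z^{-1}y',\qquad xy=x'y',$$
and all three products are reduced.

*Proof.* Take minimal models of $x_1=x$, $x_2=y$ and $x_3=(xy)^{-1}$, and apply the lifting construction of §2. For $i\ne j$, set
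$$k_{ij}=[K_i^{S_j}],\qquad g_{ij}=g(F_i^{S_j}),$$
so that $|k_{ij}|\le g_{ij}$. Lemma 2.2 in $W^{S_j}$ gives
$$\sum_{i\ne j}g_{ij}\le|x_j|. \tag{4.1}$$
In particular, all $g_{ij}$ are finite.

Now let $\{i,j,l\}=\{1,2,3\}$ and $H=S_i\cap S_j$. Both $F_i^H=F_i^{S_j}$ and $F_j^H=F_j^{S_i}$ surject on $\pi_1W^H$. Applying Lemma 2.2 with each of them as $E_0$ gives
$$g_{ij}+g(F_l^H)\le g_{ji},\qquad g_{ji}+g(F_l^H)\le g_{ij}.$$
Thus $g_{ij}=g_{ji}$ and $g(F_l^H)=0$. In particular, $a=[K_3^{S_1\cap S_2}]$ lies in $\mathscr A$.

Relation (2.1) for $S_1$, $S_2$ and $S_1\cap S_2$ reads
$$x\,k_{21}k_{31}=1,\qquad k_{12}\,y\,k_{32}=1,\qquad k_{12}k_{21}a=1.$$
Put $x'=k_{31}^{-1}$, $z=k_{21}^{-1}$ and $y'=ak_{32}^{-1}$. Then $x=x'z$ and $y=z^{-1}y'$. By (4.1) and the symmetry of $g_{ij}$,
$$|x'|+|z|\le|x|,\qquad |z|+|y'|\le|y|,\qquad |x'|+|y'|\le|xy|.$$
The triangle inequality makes all three equalities. ∎

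**Corollary 4.2.** Let $f$ be a map from $\mathscr{VC}$ or $G$ to a group. Suppose $f(x^{-1})=f(x)^{-1}$ always, and $f(xy)=f(x)f(y)$ for reduced products. Then $f$ is a homomorphism.

*Proof.* In the notation of Proposition 4.1,
$$f(x)f(y)=f(x')f(z)f(z)^{-1}f(y')=f(xy).\qquad ∎$$

**Proof of Theorem A(1).** For a minimal model $(F,K)$ of $x$, let $\rho(x)$ be the class of the lift of $K$ to the universal cover of $F$. It is well defined by Corollary 3.2, and lies in $\mathscr C$ by Lemma 2.1. Clearly $\rho(x^{-1})=\rho(x)^{-1}$.

If $xy$ is reduced, gluing minimal models of $x$ and $y$ gives a minimal model of $xy$. Both pieces are $\pi_1$-injective, so $\rho(xy)=\rho(x)\rho(y)$. By Corollary 4.2, $\rho$ is a homomorphism.

A classical knot has a model contained in a strip across an annulus. This strip lifts homeomorphically, so $\rho$ is the identity on $\mathscr C$. ∎

## 5. Comparing factorizations

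In this section all classes are taken in $G$.

### Normalization

Let $|x|>0$, and take a minimal model $(F,K)$ of a representative of $x$. Let $P\le\pi_1F$ be generated by $\partial_-F$. Define
$$\lambda(x)=[K^P]\in A.$$
By Corollary 3.2, this does not depend on the minimal model of the chosen representative. Moreover,
$$\lambda(axb)=a\lambda(x)\qquad(a,b\in A). \tag{5.1}$$

To see this, attach annular models of $a$ and $b$ to the two ends of $F$. The first annulus lifts homeomorphically to the cover associated with $P$. Since $F$ has positive genus, $P$ meets every conjugate of $\pi_1(\partial_+F)$ trivially. The last annulus therefore lifts to a strip and contributes a classical knot. The same computation shows that $\lambda$ is well defined on $G$.

Call $x$ **normalized** if $|x|>0$ and $\lambda(x)=\lambda(x^{-1})=1$.

**Lemma 5.1.** Every $x\in G$ with $|x|>0$ is uniquely of the form $ax_0b$, with $a,b\in A$ and $x_0$ normalized.

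*Proof.* By (5.1), $a^{-1}xb^{-1}$ is normalized exactly when $a=\lambda(x)$ and $b=\lambda(x^{-1})^{-1}$. ∎

**Lemma 5.2.** Peripheral elements are normalized.

*Proof.* Let $K\subset E$ be as in the definition. Its endpoints divide $\partial E$ into two arcs. Attach an oriented band with one foot on each arc. The result is a minimal model $(F,K)$.

The circle $\partial_-F$ passes once over the band, so $P\cap\pi_1E=1$. Hence $K^P$ lies in the universal cover of $E$, and is classical by Lemma 2.1. The same applies to the inverse. ∎

Let $\mathcal P$ be the set of normalized primes. It is closed under inversion, meets each double coset of primes exactly once, and contains all peripheral primes.

### The exchange lemma

**Lemma 5.3.** Let $x=x_1x_2=y_1y_2$ be reduced factorizations, with $x_1,y_1$ prime and $|x_2|,|y_2|>0$. Then at least one of the following holds.

1. $x_1A=y_1A$.
2. There are $a\in A$, $w\in G$, and commuting peripheral primes $p,q$ such that
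$$x_1A=apA,\qquad y_1A=aqA,\qquad x=apqw,$$
and the last product is reduced.

*Proof.* Choose representatives so that $x_1x_2=y_1y_2$ holds in $\mathscr{VC}$. Glue minimal models of the factors and apply Corollary 3.2. We obtain one surface with two decompositions
$$F=F_1\cup_cF_2=E_1\cup_dE_2,$$
and diagrams $K=K_1K_2$ and $L=L_1L_2$ that are homotopic rel endpoints. Here $(F_i,K_i)$ and $(E_j,L_j)$ are minimal models of $x_i$ and $y_j$. For $H\le\pi_1F$, put
$$\Phi(H)=[K^H]=[L^H].$$

Give $F$ a hyperbolic metric with geodesic boundary. Apply separate ambient isotopies rel boundary to $(K,c)$ and $(L,d)$ to make $c$ and $d$ geodesics. This does not change $\Phi$.

Lift $K$ and $L$ to the universal cover $\widetilde F\subset\mathbb H^2$, with common initial point $s$ and terminal point $t$. Let $U_i$ be the component of the preimage of $F_i$ containing the lift of $K_i$. Define $V_j$ similarly using $E_j$ and $L_j$. These are closed convex sets. The intersections
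$$\tilde c=U_1\cap U_2,\qquad\tilde d=V_1\cap V_2$$
are geodesic lines, each separating $s$ from $t$.

In this proof, let $S_i$ and $T_j$ be the stabilizers of $U_i$ and $V_j$ in $\pi_1F$. Then $S_1\cap S_2$ and $T_1\cap T_2$ are the cyclic stabilizers of $\tilde c$ and $\tilde d$. Recall that if a nontrivial deck transformation preserves a nonempty closed convex set, its axis lies in that set.

Write $K^H=K_1^HK_2^H$. The piece $K_i^H$ lies on $U_i/(S_i\cap H)$ and depends only on $S_i\cap H$. By Lemma 2.1, its class lies in $A$ when this group is cyclic, and is $1$ when this group is trivial. The same holds for $L_j^H$ and $T_j\cap H$.

In particular, $\alpha=[K_2^{S_1}]$ and $\alpha'=[K_1^{S_2}]$ lie in $A$, and
$$\Phi(S_1)=x_1\alpha,\qquad\Phi(S_2)=\alpha'x_2,\qquad\Phi(S_1\cap S_2)=\alpha'\alpha. \tag{5.2}$$
There are analogous formulas for $T_j$ and $y_j$.

The surface $\widetilde F/T_j$ deformation retracts to $E_j$, so its genus is $|y_j|=|\Phi(T_j)|$. It contains the two surfaces $U_i/(S_i\cap T_j)$ with disjoint interiors. This, and the symmetric argument, show that the products
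$$\Phi(T_j)=[K_1^{T_j}][K_2^{T_j}],\qquad \Phi(S_i)=[L_1^{S_i}][L_2^{S_i}] \tag{5.3}$$
are reduced, and that
$$g\bigl(U_i/(S_i\cap T_j)\bigr)=\bigl|[K_i^{T_j}]\bigr|. \tag{5.4}$$

**Case 1: $\tilde c$ and $\tilde d$ are equal or disjoint.**

After exchanging the two factorizations if necessary, either $\tilde c=\tilde d$, or $\tilde c$ separates $s$ from $\tilde d$. Then $U_1\cap V_2$ is a line or is empty, so $S_1\cap T_2$ is cyclic, possibly trivial. Discarding second factors that lie in $A$, we get
$$x_1A=\Phi(S_1)A=[L_1^{S_1}]A=\Phi(S_1\cap T_1)A=[K_1^{T_1}]A.$$
In particular, $|[K_1^{T_1}]|>0$. Since $\Phi(T_1)\in y_1A$ is prime, (5.3) forces $[K_2^{T_1}]\in A$. Hence $y_1A=x_1A$.

**Case 2: $\tilde c$ and $\tilde d$ cross at a point $o$.**

Neither $V_j$ contains $\tilde c$, and neither $U_i$ contains $\tilde d$. Considering axes gives
$$S_1\cap S_2\cap T_j=1,\qquad T_1\cap T_2\cap S_i=1. \tag{5.5}$$
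Computing with $L$, we find $\Phi(S_1\cap S_2)=1$. So (5.2) gives $x=\Phi(S_1)\Phi(S_2)$. Symmetrically, $x=\Phi(T_1)\Phi(T_2)$.

Also by (5.5),
$$z_{ij}:=\Phi(S_i\cap T_j)=[K_i^{T_j}]=[L_j^{S_i}].$$
Substituting in (5.3) gives reduced factorizations
$$x=z_{11}z_{12}z_{21}z_{22}=z_{11}z_{21}z_{12}z_{22},$$
with $z_{11}z_{12}\in x_1A$ and $z_{11}z_{21}\in y_1A$. In particular, $z_{12}$ and $z_{21}$ commute.

If $|z_{11}|>0$, primality gives $z_{12},z_{21}\in A$, and conclusion 1 holds. Otherwise put
$$a=z_{11},\quad p=z_{12},\quad q=z_{21},\quad w=z_{22}.$$
Then $p$ and $q$ are prime. It remains to prove that they are peripheral. By the symmetry between $K$ and $L$, it suffices to treat $p=[K_1^{T_2}]$.

An ambient isotopy rotating $c$ arranges that the lift of $K_1$ ends at $o$. This lift is then homotopic in $U_1$, rel endpoints, to the geodesic segment $\delta=[s,o]$.

Let $\Pi$ be the closed half-plane bounded by $\tilde d$ on the side opposite to $V_2$. It contains $\delta$. The segment $\delta$ cuts $U_1$ into two closed convex pieces. The connected set $U_1\setminus\Pi$ lies in one of them, so the other piece, $B$, lies in $\Pi$.

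Put $H=S_1\cap T_2$. By (5.5), every $h\in H\setminus\{1\}$ moves $\tilde d$ to a different boundary line of $V_2$. Thus $h\Pi\cap\Pi=\varnothing$. It follows that $B$ embeds in $U_1/H$, where it is cut off by the embedded arc $\delta$.

Choose a compact connected subsurface $E\subset U_1/H$ that contains the diagram and its homotopy to $\delta$, and meets $B$ in a disc with $\delta$ in its boundary. The rest of the boundary of this disc is an arc in $\partial E$, homotopic to the diagram rel endpoints. Cap all other boundary circles of $E$. By (5.4), the genus is at most $|p|$, and hence equal to $|p|$. So $p$ is peripheral. ∎

## 6. The structure theorem

**Proof of Theorem A(2).** Let $\widehat G$ be the abstract free product described in the theorem, and let $\pi:\widehat G\to G$ be the natural homomorphism.

Call a word
$$a_0p_1a_1\cdots p_na_n\qquad(a_i\in A,\ p_i\in\mathcal P)$$
*geodesic* if its product in $G$ is reduced. Subwords of geodesic words are geodesic. Every $x\in G$ has a geodesic word, by induction on $|x|$ and Lemma 5.1.

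We claim that any two geodesic words for $x$ are equal in $\widehat G$. We argue by induction on $|x|$. The claim is clear if $|x|=0$. If $x$ is prime, both words have $n=1$, and Lemma 5.1 applies.

Otherwise write the two words as $a\,p\,\mathbf v$ and $a'p'\mathbf v'$, where $\mathbf v,\mathbf v'$ are geodesic words each containing a prime. Apply Lemma 5.3 with $x_1=ap$ and $y_1=a'p'$.

In the first case of that lemma, Lemma 5.1 gives $a=a'$ and $p=p'$. Then $\mathbf v=\mathbf v'$ in $\widehat G$ by induction.

In the second case, Lemmas 5.1 and 5.2 show that $a=a'$ and that $p,p'$ are the two commuting peripheral primes. Moreover, $x=app'w=ap'pw$ are reduced products. Choose a geodesic word $\mathbf w$ for $w$. By induction,
$$\mathbf v=p'\mathbf w,\qquad\mathbf v'=p\,\mathbf w$$
in $\widehat G$. The defining relation $pp'=p'p$ completes the proof of the claim.

Let $\sigma(x)\in\widehat G$ be the common value of the geodesic words for $x$. The map $\sigma$ respects inverses and reduced products, so it is a homomorphism by Corollary 4.2. We have $\pi\sigma=\mathrm{id}$, and $\sigma\pi$ fixes all generators. Thus $\pi$ is an isomorphism. ∎

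**Proof of Theorem A(3).** Recall Turaev's polynomial [T2, §§1–2]. Each crossing $e$ of a closed diagram $D$ determines a distinguished half-loop $D_e$. Its *index* is the intersection number $n_e=D_e\cdot D$. Put
$$u(D)=\sum_{n_e\ne0}\operatorname{sign}(n_e)\,t^{|n_e|}.$$
This is invariant under homotopy and concordance. Applied to closures, it is additive under concatenation. It vanishes for curves on a torus, and it realizes every $f\in\mathbb Z[t]$ with $f(0)=f'(1)=0$.

Thus $u:G\to\mathbb Z[t]$ is a homomorphism whose image has infinite rank. It vanishes on $A$, since an annular model closes up on a torus. It also vanishes on peripheral elements and on elements of order two. So there are infinitely many other elements of $\mathcal P$. By part (2), one from each inverse pair gives a basis of a free factor $\mathbb F_\infty$. ∎

**Proof of Corollary C.** A free product of two nontrivial groups has trivial centre. This proves part 1.

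The retraction in part 2 is given by Theorem A, and $u$ factors through it. If $x_1,\dots,x_n$ have independent polynomials, their images generate a free group whose abelianization has rank at least $n$. These $n$ images are therefore a basis of that group, so the $x_i$ satisfy no relation.

For part 3, we use two facts about graph products of cyclic groups [Gr]. They are residually finite, and each element of finite order is conjugate into a product of pairwise commuting vertex groups. Thus $\Lambda$ has only torsion of order two, and has no nontrivial divisible subgroup. By Kurosh's theorem, a finite subgroup or a divisible abelian subgroup of a free product is conjugate into a factor. The assertions follow. ∎

## 7. Flat knots

A flat diagram has no over/under information. Sliceness and cobordism of closed flat diagrams are defined using *maps* of discs and annuli into $W$. Two flat arc diagrams $K,L$ are cobordant if the closure of $KL^{-1}$ is slice. Their classes form a group $\mathscr O$, the cobordism group of open strings; see [T1]. Forgetting crossing information gives a surjection $\mathscr{VC}\to\mathscr O$, through which $u$ factors.

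The proofs of Theorem 3.1, Proposition 4.1 and Theorem A(2) use $\Delta$ only by lifting it to covers and including it in other manifolds. They therefore apply unchanged when $\Delta$ is a map.

In the flat setting, the genus zero subgroup is trivial, because an arc across an annulus is homotopic to an embedded arc. There are no peripheral elements, because a null-homotopic closure is slice. Hence $\mathscr O$ is a free product of cyclic groups, one for each set $\{p,p^{-1}\}$ of primes. The factor is infinite cyclic unless $p=p^{-1}$.

**Proof of Theorem D.** Suppose $x=x^{-1}$ and $|x|>0$, and let $(F,K)$ be a minimal flat model. By Corollary 3.2, there is an orientation-reversing diffeomorphism $\phi$ of $F$ that exchanges the boundary circles and takes $K$ to its reverse, up to homotopy. From now on we let endpoints slide along $\partial F$. This does not change $x$.

The arc $K$ cannot be homotoped off any essential simple closed curve. Such a curve would not separate the two boundary circles, so cutting along it would reduce the genus of the component carrying $K$.

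Consequently, the double of $K$ together with $\partial F$ fills the double of $F$. The total length of a filling system is a proper function on Teichmüller space [Ke], so its stabilizer in the mapping class group is finite. Thus $\phi$ has finite order up to isotopy. By Nielsen realization [Ke], we may assume that $\phi$ is an isometry of a hyperbolic metric with geodesic boundary.

Let $\kappa:[0,1]\to F$ be the unique geodesic in the class of $K$ that is perpendicular to the boundary, parametrized at constant speed. Then $\phi(\kappa(r))=\kappa(1-r)$. The isometry $\phi^2$ preserves orientation and fixes $\kappa$ pointwise, so $\phi^2=\mathrm{id}$.

Consider
$$W=F\times[0,1]\big/\,(p,1)\sim(\phi(p),1).$$
This is an oriented 3-manifold. Indeed, it is the quotient of $F\times[0,2]$ by the orientation-preserving involution $(p,r)\mapsto(\phi(p),2-r)$, whose fixed set is a union of circles.

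Its boundary is $F\times0$ together with an annulus joining the two boundary circles. Close $\kappa\times0$ across this annulus along the vertical intervals over its endpoints. The resulting loop is homotopic to the image of $\kappa\times1$, which is a path followed by its reverse. So the closure is slice and $x=1$, a contradiction.

No prime is therefore its own inverse, and $\mathscr O$ is free. It is countable, and $u$ shows that its rank is infinite. ∎

## 8. Almost classical knots

**Proof of Theorem E(1).** Let $\Sigma$ be a closed surface of genus two, and put $\Gamma=\pi_1\Sigma$. Let $N_1,\dots,N_m$ be the distinct kernels of epimorphisms from $\Gamma$ onto the alternating group $\mathfrak A_5$. Then
$$\Gamma/(N_1\cap\dots\cap N_m)\cong\mathfrak A_5^m,$$
which is perfect. We can therefore choose $\gamma\in[\Gamma,\Gamma]$ lying in no $N_i$. Since $\mathfrak A_5$ is generated by two elements, $\gamma$ survives under every epimorphism from $\Gamma$ onto the free group of rank two. So does each $\gamma^n$ with $n\ge1$.

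No $\gamma^n$ is slice as a flat knot. Suppose it died in $\pi_1W$, with $\partial W=\Sigma$. Starting with a collar of $\Sigma$, add 2-handles inside $W$ along compressing discs until the inner boundary is $\pi_1$-injective. The resulting submanifold is $\pi_1$-injective in $W$, so $\gamma^n$ already dies there. Filling its inner boundary with balls and handlebodies gives a genus two handlebody in which $\gamma^n$ dies. This is a contradiction.

Every curve on a sphere or torus is slice as a flat knot. Thus each $\gamma^n$ has least genus in its flat cobordism class. By the flat version of Theorem 3.1, if $\gamma^n$ and $\gamma^{n'}$ are cobordant, an automorphism of $\Gamma$ takes one to the other. Comparing their exponents as powers of a primitive root gives $n=n'$.

Choose crossing information on each $\gamma^n$ and cut it open. This gives elements of $\mathscr{VC}_0$. Their images in $\mathscr O$ are distinct, since their closures are not cobordant, and they all satisfy $|x|\le2$.

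A finitely generated subgroup of $\mathscr O$ involves only finitely many primes. An element with $|x|\le2$ is a freely reduced word in at most two primes. So such a subgroup contains only finitely many elements with $|x|\le2$. The image of $\mathscr{VC}_0$ in $\mathscr O$ is therefore a free group of infinite rank. ∎

**Proof of Theorem E(2).** We first show that the classes whose closures have vanishing extended Milnor invariants form a normal subgroup $\mathscr N$ of $\mathscr{VC}$.

Let $J$ be the extended group of a long diagram, with initial meridian $\mu$, auxiliary generator $v$ and extended longitude $\ell$. Subscripts denote terms of the lower central series. We use the following facts from [C2, §§4–6].

- Each $J/J_q$ is free nilpotent on $\mu,v$.
- The extended Artin automorphisms of these quotients are concordance invariants and compose under concatenation. They are all trivial exactly when $\ell\in\bigcap_qJ_q$.
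- The extended group of the closure is $\bar J=J/\langle\!\langle[\mu,\ell]\rangle\!\rangle$. The extended Milnor invariants all vanish exactly when $\ell\in\bigcap_q\bar J_q$.

The two conditions on $\ell$ are equivalent, by induction on $q$: if $\ell\in J_q$, then $J/J_{q+1}=\bar J/\bar J_{q+1}$. Thus $\mathscr N$ is the common kernel of the extended Artin representations, and is normal. By [C2, §6.2], it contains $\mathscr{VC}_0$.

By part 1, there is an almost classical long diagram $y$ with nontrivial image in $\mathscr O$. Let $k$ be the long diagram with Gauss code
$$\mathrm{O1{-}\ O2{-}\ U1{-}\ O3{+}\ U2{-}\ U3{+}}.$$
Its crossing indices have absolute values $1,2,1$, so $u(k)\ne0$. Let $D$ be the closure of $kyk^{-1}y^{-1}$. This commutator lies in $\mathscr N$, so all extended Milnor invariants of $D$ vanish.

The images of $k$ and $y$ in the free group $\mathscr O$ do not commute. Otherwise they would have a common nontrivial power, which is impossible because $u(k)\ne0=u(y)$. Hence $D$ is not slice.

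Finally, Turaev's covering operation $D\mapsto D^{(3)}$ deletes the crossings whose indices are not divisible by three. It preserves concordance [T2, Lemma 2.1.1] and fixes null-homologous diagrams. In our diagram it deletes exactly the crossings of $k$ and $k^{-1}$. So $D^{(3)}$ is the closure of $yy^{-1}$, which is slice.

If $D$ were concordant to an almost classical diagram $D'$, then $D'=(D')^{(3)}$ would be concordant to $D^{(3)}$. This would make $D$ slice, a contradiction. ∎
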